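\documentclass[10pt,a4paper,twocolumn,english]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tp}{\tau_\mathrm{p}}
\newcommand{\Hb}{H_\mathrm{b}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Pulses of arbitrary order and minimal area for the decoupling of a spin from a quantum bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pulses of finite amplitude which rotate a spin and cancel its coupling to a dynamic quantum bath through order $N$ in the pulse duration. For pure dephasing we determine the smallest possible pulse area, for every $N$ and every target rotation. If the target tilts the $z$ axis by $\vartheta$, the infimum is $N\pi+\vartheta$ for even $N$ and $(N+1)\pi-\vartheta$ for odd $N$. It is approached by composite and by smooth pulses. For $\pi$ and $\pi/2$ pulses a fixed axis of rotation suffices. The construction shows more generally that any sequence of instantaneous pulses can be realized at finite amplitude, with no loss of order and with arbitrarily little extra area. For general decoherence the minimal area is at most $(N+1)^2\pi$, and we prove that it grows faster than linearly in $N$.
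\end{abstract}

\maketitle

\section{Introduction}

A spin remains coupled to its environment while it is being rotated. The resulting errors matter in nuclear magnetic resonance (NMR) and in quantum information processing. Spin echoes \cite{hahn}, composite pulses \cite{levitt} and dynamic decoupling \cite{vkl} reduce them by means of additional rotations. One may ask how much additional rotation a given accuracy requires.

Pasini, Karbach, Raas, and Uhrig \cite{pkru} derived the conditions for a pulse to cancel a quantum bath with internal dynamics through second order. They solved them numerically for $\pi$ and $\pi/2$ pulses about a fixed axis under pure dephasing, and left higher orders open. Frequency modulated second order pulses followed \cite{fpu}. Khodjasteh, Lidar, and Viola \cite{klv} reached every order by concatenation. Their scheme uses several axes, and the number of rotations grows exponentially with the order. Geometric methods give high order pulses for static noise \cite{zdrb} and for the terms linear in a time dependent noise \cite{li}. Speed limits for first order robustness are derived in Ref.~\cite{zd}.

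Instantaneous pulses are far more economical. Uhrig's sequence (UDD) reaches order $N$ for dephasing with $N$ pulses \cite{uhrig,yl,ul}. The quadratic sequence (QDD) treats general decoherence with about $N^2$ pulses \cite{wfl,kl,ji}. If only the terms linear in the coupling are to be cancelled, $3N$ pulses suffice \cite{km1}. But a finite $\pi$ pulse cannot imitate an instantaneous one in second order \cite{nogo}. The known remedies substitute corrected pulses for the ideal ones \cite{up,km2}. They are limited by the order of these pulses, and they refer to the concatenation of Ref.~\cite{klv} for high orders.

Here we show that finite amplitudes cost neither order nor area. For dephasing this reduces the area needed for order $N$ from exponential to linear. A matching lower bound, valid for all pulse shapes and time dependent axes, fixes the optimum exactly. For general decoherence we obtain a quadratic area and show that a linear one is impossible.

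The model and the results are stated in Sect.~\ref{MM}. The technique is set up in Sects.~\ref{GE} and \ref{EX}. Section~\ref{DI} derives restrictions obeyed by all pulses, and Sect.~\ref{SO} constructs the solutions. Section~\ref{CO} concludes.

\section{Model and motivation}\label{MM}

We use the model of Ref.~\cite{pkru},
\begin{equation}
H=\Hb+\vec\sigma\cdot\vec A,\qquad H_0(t)=\vec\sigma\cdot\vec v(t).
\end{equation}
The bath operators $\Hb,A_x,A_y,A_z$ are bounded and Hermitian, and otherwise arbitrary. We call this the general coupling. Pure dephasing means $\vec A=(0,0,A)$.

A pulse is a bounded measurable function $\vec v$ on $[0,\tp]$. By itself it generates $g(t)\in SU(2)$ through $\ii\partial_tg=H_0g$, $g(0)=1$. It implements the rotation $P=g(\tp)$, whose sign we disregard. Its area, or total angle of rotation, is
\begin{equation}
\Phi=2\int_0^{\tp}|\vec v(t)|\,\dd t .
\end{equation}
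When $\tp$ is varied, the shape $s\mapsto\tp\vec v(s\tp)$ is kept fixed, and hence so are $P$ and $\Phi$.

The pulse is \emph{of order $N$} if, for every bath of the class considered, the evolution under $H+H_0$ obeys
\begin{equation}\label{goal}
U_\mathrm{p}=P\,U_\mathrm{b}+O(\tp^{N+1}),
\end{equation}
with a unitary $U_\mathrm{b}$ that acts on the bath only. This is the criterion of Refs.~\cite{klv,yl}. The pulses of Ref.~\cite{pkru} have $N=2$ and satisfy in addition $U_\mathrm{b}=e^{-\ii\tp\Hb}$. The latter property has no bearing on the spin, and we show in Sect.~\ref{DI} that it cannot be kept beyond $N=2$.

Let $\Phi_N^\mathrm{deph}(P)$ and $\Phi_N^\mathrm{gen}(P)$ be the infima of the area over all pulses of order $N\ge1$ which implement $P$, for dephasing and for general coupling. Let $\vartheta\in[0,\pi]$ be the angle by which $P$ tilts the $z$ axis, $\cos\vartheta=\frac12\tr(\sigma_zP^\dagger\sigma_zP)$.

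\medskip\noindent\textbf{Theorem 1.} \emph{For every $N\ge 1$ and every $P$,}
\begin{equation}\label{main}
\Phi_N^\mathrm{deph}(P)=
\begin{cases}N\pi+\vartheta,& N\text{ even},\\ (N+1)\pi-\vartheta,& N\text{ odd}.\end{cases}
\end{equation}
\emph{For $0<\varepsilon\le1$ there are piecewise constant pulses, and also smooth pulses, of order $N$ which implement $P$ and satisfy}
\begin{equation}\label{amp}
\Phi\le\Phi_N^\mathrm{deph}(P)+\varepsilon,\qquad \max|\vec v|\le \frac{C_N}{\varepsilon^2\tp},
\end{equation}
\emph{where $C_N$ depends only on $N$. If $P$ is a rotation about the $y$ axis, $\vec v(t)$ can be taken along $y$ throughout.}

\medskip\noindent\textbf{Theorem 2.} \emph{For every $P$ one has $\Phi_N^\mathrm{gen}(P)\le(N+1)^2\pi$. Moreover,}
\begin{equation}\label{super}
\lim_{N\to\infty}\frac1N\inf_P\Phi_N^\mathrm{gen}(P)=\infty .
\end{equation}

\section{General equations}\label{GE}

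We write $U_\mathrm{p}=PU$. Then $U$ is generated by $g^\dagger(t)Hg(t)$, and its Dyson series $U=1+\sum_lU_l$ has the terms
\begin{equation}\label{dyson}
U_l=(-\ii)^l\sum_{\mu_1,\dots,\mu_l}I_{\mu_1\dots\mu_l}\,A_{\mu_1}\cdots A_{\mu_l}.
\end{equation}
Here $A_0=\Hb$, $\sigma_0=1$, $m_\mu(t)=g^\dagger(t)\sigma_\mu g(t)$, and
\begin{equation}\label{I}
I_{\mu_1\dots\mu_l}=\int_{t_1>\dots>t_l}m_{\mu_1}(t_1)\cdots m_{\mu_l}(t_l)\,\dd^lt .
\end{equation}
The indices run over $\{0,x,y,z\}$ for general coupling and over $\{0,z\}$ for dephasing. The remainder after $U_N$ has norm at most $(\tp\|H\|)^{N+1}/(N+1)!$, whatever the pulse shape.

Since $U_l\propto\tp^l$, Eq.~\eqref{goal} holds if and only if $U_1,\dots,U_N$ act on the bath only. One may then take for $U_\mathrm{b}$ the exponential of $\ln U$ truncated at order $N$.

No nonzero polynomial in noncommuting variables vanishes on Hermitian matrices of all sizes. Different products of bath operators in \eqref{dyson} are therefore independent. Calling a multiple of the unit matrix \emph{scalar}, we conclude that a pulse is of order $N$ exactly if
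\begin{equation}\label{cond}
I_{\mu_1\dots\mu_l}\ \text{ is scalar for all } l\le N .
\end{equation}
The same definitions apply to instantaneous pulses, for which $g$ is piecewise constant.

\section{Expansion in $\tp H$}\label{EX}

The number of conditions \eqref{cond} grows exponentially with $N$. We handle them together by means of Chen's series of iterated integrals \cite{chen}.

Let $K$ be either $SU(2)$ or its subgroup of rotations about $y$. The real linear span $Q$ of $K$ has dimension four or two. With $|q|^2=\det q$ it is a Euclidean space whose unit sphere is $K$. Let $E$ be the space of symmetric tensors in $Q\otimes Q$, and put $e(q)=q\otimes q$. A quadratic form which vanishes on a nonempty open part of the sphere is zero. Hence $E$ is spanned by the $e(k)$ with $k$ in the hemisphere $K^+=\{k\in K:\tr k>0\}$.

Let $\mathcal T$ be the real associative algebra freely generated by a basis of $E$, with all products of more than $N$ generators set to zero. Let $\mathfrak g\subset\mathcal T$ be the Lie algebra generated by $E$. Then $G=\exp\mathfrak g$ is a finite dimensional Lie group, and $\exp:\mathfrak g\to G$ is a diffeomorphism. The \emph{signature} of a path $g(t)\in K$ is
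\begin{equation}
\Sigma=1+\sum_{l=1}^N\int_{t_1>\dots>t_l}e(g(t_1))\cdots e(g(t_l))\,\dd^lt .
\end{equation}
It lies in $G$ because it solves $\partial_t\Sigma=e(g(t))\Sigma$. Signatures of consecutive parts of a path multiply, with later parts on the left.

We count orders by replacing $H$ with $xH$. Since $q^\dagger Hq$ is quadratic in $q$, the rule
\begin{equation}
\rho(e(q))=-\ii x\,q^\dagger Hq
\end{equation}
defines a linear map on $E$. It extends to an algebra homomorphism from $\mathcal T$ to the operator valued polynomials in $x$ modulo $x^{N+1}$, and
\begin{equation}\label{rep}
U=\rho(\Sigma)+O(x^{N+1}).
\end{equation}
Thus the signature determines whether a pulse is of order $N$. For $X\in\mathfrak g$ we have
\begin{equation}\label{heff}
\rho(X)=-\ii xH'(x),
\end{equation}
where $H'$ is a polynomial with Hermitian coefficients, because commutators of anti-Hermitian operators are anti-Hermitian.

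Every invertible linear map $B$ of $Q$ induces an automorphism $B_*$ of $\mathcal T$, $\mathfrak g$, and $G$ through
\begin{equation}\label{auto}
B_*e(k)=e(Bk)=|Bk|^2\,e\big(Bk/|Bk|\big).
\end{equation}
So $B_*$ turns a stay of length $s$ at $k$ into a stay of length $s|Bk|^2$ at $Bk/|Bk|$. We need two such maps, which commute with each other.

The \emph{mirror} is $Mq=\sigma_zq\sigma_z$. It preserves $K^+$, and $M^2=1$. For dephasing, $H$ commutes with $\sigma_z$, so that $\rho(M_*X)=\sigma_z\rho(X)\sigma_z$. If $M_*X=X$, then $H'$ in \eqref{heff} commutes with $\sigma_z$. It is again a dephasing Hamiltonian.

The \emph{squeeze} $S_\delta$, with $0<\delta\le1$, leaves the multiples of $1$ unchanged and multiplies the traceless part of $q$ by $\delta$. For fixed $k\in K^+$, the element $k^\delta=S_\delta k/|S_\delta k|$ is a rotation by an angle $O(\delta)$. The squeeze therefore reduces areas while it preserves all algebraic relations between signatures.

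\section{Discussion of the equations}\label{DI}

\subsection{Evolution of the bath}

For dephasing we write $m_z(t)=\vec\sigma\cdot\vec n(t)$ and $\vec r(t)=\int_0^t\vec n\,\dd t'$. The unit vector $\vec n$ obeys $|\partial_t\vec n|\le2|\vec v|$, and the angle between $\vec n(0)$ and $\vec n(\tp)$ is $\vartheta$.

The first order condition is $\vec r(\tp)=0$. Integrating over the first and the last time in \eqref{I} then gives
\begin{equation}
I_{z0z}=-\int_0^{\tp}|\vec r(t)|^2\,\dd t\neq0 .
\end{equation}
So $U_3$ always contains the product $A\Hb A$, which does not occur in $e^{-\ii\tp\Hb}$. No pulse achieves $U_\mathrm{p}=Pe^{-\ii\tp\Hb}+O(\tp^4)$ for all baths. The offending term acts on the bath only, and it is allowed in \eqref{goal}. A related no-go theorem holds for classical noise whose autocorrelation has a cusp \cite{stanek}.

\subsection{Lower bound on the area}

The conditions \eqref{cond} for the indices $z0\dots0$ require
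\begin{equation}\label{mom}
\int_0^{\tp}t^a\,\vec n(t)\,\dd t=0,\qquad a=0,\dots,N-1 .
\end{equation}
We combine a count of sign changes, familiar for instantaneous pulses \cite{km1}, with Crofton's average over directions, as used for the total curvature of curves \cite{milnor}.

Choose a unit vector $\hat u$ uniformly at random. Let $Z$ be the number of sign changes of the continuous function $h=\hat u\cdot\vec n$. Almost surely $h(0)\neq0$. If $Z<N$, there is a polynomial $p$ of degree $Z$ such that $ph$ is nonnegative and not identically zero. This contradicts \eqref{mom}. Hence $Z\ge N$.

Two unit vectors at an angle $\alpha$ have projections of opposite sign with probability $\alpha/\pi$. The mean number of sign changes of $h$ on any grid of instants is thus at most $\Phi/\pi$. Along dyadic grids this number increases to $Z$ almost surely. Monotone convergence yields $\langle Z\rangle\le\Phi/\pi$.

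Finally, $Z$ is odd exactly if $h(0)h(\tp)<0$, which has probability $\vartheta/\pi$. Whenever $Z$ and $N$ differ in parity, $Z\ge N+1$. This happens with probability $\vartheta/\pi$ for even $N$ and with probability $1-\vartheta/\pi$ for odd $N$. Therefore $\Phi\ge\pi\langle Z\rangle$ is at least the right hand side of \eqref{main}.

For general coupling, the conditions which are nonlinear in $\vec A$ enforce the stronger growth \eqref{super}. The proof is given in the Appendix.

\section{Solutions}\label{SO}

\subsection{Composite pulses}

An \emph{ideal sequence} consists of delays $d_1,\dots,d_L>0$, the $j$th of which is followed by an instantaneous rotation $R_j\in K$ through an angle $\alpha_j\in[0,\pi]$. Its evolution operator is
\begin{equation}
V(H)=R_Le^{-\ii d_LH}\cdots R_1e^{-\ii d_1H}.
\end{equation}
Fix a bounded envelope $f\ge0$ on $[0,1]$ with unit integral. An \emph{elementary rotation} of width $w$ is a pulse $\vec v(t)=(\alpha/2w)f(t/w)\hat a$ with a fixed axis $\hat a$ and $0\le\alpha\le\pi$. Its area is $\alpha$. The choice $f=1$ leads to composite pulses.

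\medskip\noindent\textbf{Theorem 3.} \emph{Let an ideal sequence be of order $N$, for dephasing or for general coupling. For $0<\varepsilon\le1$ there is a pulse of order $N$ for the same coupling, with $g(t)\in K$ and $P=R_L\cdots R_1$, such that}
\begin{equation}
\Phi\le\sum_j\alpha_j+\varepsilon,\qquad\max|\vec v|\le\frac{C}{\varepsilon^2\tp}.
\end{equation}
\emph{It consists of finitely many elementary rotations and pauses. The constant $C$ depends only on $N$, $f$, and the delays.}
\medskip

The idea is to fill each delay with small rotations that can absorb the error of the following finite pulse. In doing so we replace $H$ by an effective Hamiltonian $H'$, the same one in all delays. This is harmless because the ideal sequence works for every bath. Since $H'\ne H$, the no-go theorem of Ref.~\cite{nogo} does not apply.

A \emph{block} is a list of orientations $k_1,\dots,k_r\in K^+$ with waiting times $s_1,\dots,s_r>0$. Its signature is
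\begin{equation}
\exp[s_re(k_r)]\cdots\exp[s_1e(k_1)].
\end{equation}
The block is \emph{regular} if the derivative of this product with respect to $(s_1,\dots,s_r)$ has rank $\dim G$. Joining any block to a regular one gives a regular block. The signatures of regular blocks form an open subset of $G$.

The proof has five steps. The first is Krener's accessibility argument \cite{krener}. The second is a symmetrization of the kind used by Sussmann for local controllability \cite{sussmann}.

\emph{Step 1: a regular block exists.} Choose a block for which the derivative has the largest possible rank. The rank is constant for nearby waiting times, so their signatures fill a submanifold $Y\subset G$ of that dimension. Suppose that, for some $k\in K^+$, the vector field $y\mapsto e(k)y$ is not tangent to $Y$ at some point. Then appending a short stay at $k$ raises the rank, which is impossible. So all these fields are tangent to $Y$, and so are their iterated Lie brackets. They span the tangent space of $G$. Hence $\dim Y=\dim G$.

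\emph{Step 2: a mirror symmetric regular block exists.} Let $a$ be the signature of a regular block, and suppose that $M_*a-a$ has no terms of degree below $l$. This is true for $l=1$. Appending the mirrored block gives a regular block with signature $a'=(M_*a)a$, and
\begin{equation}
a'-M_*a'=[M_*a-a,\;a-1]
\end{equation}
has no terms of degree below $l+1$. After $N$ repetitions we obtain a regular block with signature $\exp X$, where $M_*X=X$.

\emph{Step 3: one generator serves all delays.} By openness there is an $\eta>0$ such that $\exp(tX)$ is the signature of a regular block for $1\le t\le1+\eta$. Every sufficiently large $t$ is a sum of numbers from this interval. Hence the same holds for all large $t$. We replace $X$ by a large multiple. Then each $\exp(d_jX)$ is the signature of a regular block. These $L$ blocks are fixed from now on.

\emph{Step 4: small angles and finite widths.} Let $k_1,\dots,k_r$ be the orientations of the $j$th block. The $j$th segment of our pulse follows the route
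\begin{equation}
1\to k_1^\delta\to\dots\to k_r^\delta\to1\to R_j ,
\end{equation}
where $g$ is measured from the start of the segment. Each arrow is an elementary rotation of width $w$ within $K$. At $k_i^\delta$ we pause for the time $s_i|S_\delta k_i|^2$, with $s_i$ still to be chosen. The area of the segment is $\alpha_j+O(\delta)$.

We demand that its signature equal $\exp(d_jX_\delta)$, where $X_\delta=(S_\delta)_*X$. Applying $(S_\delta^{-1})_*$ and using \eqref{auto}, we bring this demand into the form
\begin{equation}\label{ift}
F_r\exp[s_re(k_r)]\cdots F_1\exp[s_1e(k_1)]F_0=\exp(d_jX).
\end{equation}
The factors $F_i\in G$ are the transformed signatures of the rotations. Each stems from a time interval of length at most $2w$. Since $|S_\delta^{-1}k|^2\le\delta^{-2}$ for all $k\in K$, we have
\begin{equation}
F_i=1+O(w/\delta^2),
\end{equation}
uniformly in the axes and angles.

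If all $F_i=1$, Eq.~\eqref{ift} is solved by the waiting times of the block, and the derivative with respect to them is surjective. By the implicit function theorem there are nearby positive solutions whenever the $F_i$ lie in a certain neighborhood of $1$. This neighborhood does not depend on $\delta$. So \eqref{ift} can be solved for all $j$ with $w=c\delta^2$ and a small constant $c>0$.

\emph{Step 5: the complete pulse.} Define $H'(x)$ by $\rho(X_\delta)=-\ii xH'(x)$. The squeeze commutes with the mirror, so $M_*X_\delta=X_\delta$. Hence $H'(x)$ is a dephasing Hamiltonian if $H$ is one. In the general case it has the form $\Hb'+\vec\sigma\cdot\vec A'$, like any Hermitian operator.

By \eqref{rep}, the $j$th segment produces the evolution $R_j\exp(-\ii xd_jH')+O(x^{N+1})$. The $L$ segments together give
\begin{equation}\label{final}
U_\mathrm{p}=V\big(xH'(x)\big)+O(x^{N+1}).
\end{equation}
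The ideal sequence obeys \eqref{cond}. Thus the terms of $P^\dagger V(xH')$ of degree at most $N$ in $xH'$ act on the bath only, and all other terms are $O(x^{N+1})$. The pulse is of order $N$.

Its duration is bounded independently of $\delta$, and its amplitude is $O(1/w)=O(\delta^{-2})$. We take $\delta$ to be a small multiple of $\varepsilon$ and rescale time to the desired $\tp$. This proves Theorem 3.

\subsection{Pulses of minimal area}

We use the following result \cite{uhrig,yl,ul}. Instantaneous $\pi$ pulses at
\begin{equation}
t_j=\tp\sin^2\frac{j\pi}{2N+2},\qquad j=1,\dots,N,
\end{equation}
form a sequence of order $N$ for pure dephasing. Their axes may be chosen freely in the $xy$ plane, because $m_z=\pm\sigma_z$ alternates in the same way for all choices. A further rotation at $t=\tp$ does not affect $U$.

Given $P$, choose a rotation $R$ about an axis in the $xy$ plane which takes $(-1)^N\hat z$ to the image of $\hat z$ under $P$. Its angle is $\vartheta$ for even $N$ and $\pi-\vartheta$ for odd $N$. The rotation $W=R^{-1}P$ takes $\hat z$ to $(-1)^N\hat z$. It is therefore a rotation about $z$ for even $N$, and a $\pi$ rotation about an axis in the $xy$ plane for odd $N$. In both cases $W$ is a product of $N$ $\pi$ rotations about axes in this plane.

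UDD with these axes, followed by $R$, implements $P$. Its total angle is the right hand side of \eqref{main}. If $P$ is a rotation about $y$, all axes can be taken along $\pm y$. Theorem 3 and the lower bound of Sect.~\ref{DI} now give Eqs.~\eqref{main} and \eqref{amp}.

Table~\ref{tab} lists some values. For comparison, the amplitudes and switching instants tabulated in Ref.~\cite{pkru} imply the areas $6.04\pi$ and $6.30\pi$ for the second order pulses SYM2ND-Pi and SYM2ND-Pi2. Less than half of this suffices for second order. The same areas suffice for fifth order.

\begin{table}[t]
\begin{tabular}{|l|ccccc|}
\hline
order $N$&1&2&3&4&5\\ \hline
$\pi$ pulse&1&3&3&5&5\\
$\pi/2$ pulse&3/2&5/2&7/2&9/2&11/2\\ \hline
\end{tabular}
\caption{Infimum of the area for pure dephasing, in units of $\pi$, for target rotations about $y$.}\label{tab}
\end{table}

For general coupling we start from QDD with inner and outer order $N$. It has $(N+1)^2$ delays separated by $\pi$ rotations, and it is of order $N$ \cite{kl,ji}. We choose the rotation after the last delay so as to obtain $P$. Theorem 3 then gives the upper bound of Theorem 2.

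\subsection{Continuous pulses}

If $f$ is infinitely differentiable and supported inside $(0,1)$, the pulses of Theorem 3 are smooth, and all their derivatives vanish at both ends. This completes the proof of Theorem 1.

For a fixed axis one can also use a finite Fourier series, as in Ref.~\cite{pkru}. For small $c$ the derivative in Step 4 remains surjective. So the logarithm $y$ of the total signature can be moved through a closed ball around its value $y_0$ by a continuous change of the waiting times. Let $v_y$ be the corresponding pulse. We replace it by its $n$th Fej\'er mean, whose period is the duration of $v_y$. This preserves $\int v\,\dd t$, and hence $P$, and it does not increase the area.

Let $J(y)$ be the logarithm of the new signature. The map $J$ is continuous. The pulses $v_y$, rescaled to $[0,1]$, form a compact subset of $L^1$. Therefore $J(y)\to y$ uniformly as $n\to\infty$. For large $n$, the map $y\mapsto y_0+y-J(y)$ takes the ball into itself. By Brouwer's theorem it has a fixed point, at which $J(y)=y_0$. The resulting trigonometric polynomial is of order $N$, implements $P$, and exceeds the minimal area by at most $\varepsilon$.

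\section{Conclusions}\label{CO}

We have extended the second order pulses of Ref.~\cite{pkru} to all orders and all target rotations. For a dephasing quantum bath the minimal area is given exactly by \eqref{main}. It grows by $\pi$ per order on average, and no modulation of the amplitude or of the axis can lower it. A decoupling pulse necessarily modifies the evolution of the bath in third order. Once this is accepted, every ideal sequence has a counterpart of finite amplitude with the same order and almost the same area.

Two limitations should be noted. First, the waiting times are defined implicitly, and we have not estimated the constant $C_N$, which may be very large. Our pulses are optimal in area. We make no claim that they are short at a prescribed peak amplitude. Second, for general decoherence the growth of the minimal area is only located between superlinear and quadratic. Its exact rate remains open.

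\section{Appendix}

We prove Eq.~\eqref{super}. Suppose that for infinitely many $N$ there is a pulse of order $N$ for general coupling with $\Phi\le\ell N$, where $\ell$ is fixed. We write $m_i=\sum_jD_{ij}\sigma_j$ with $D(t)\in SO(3)$.

\emph{A limiting path.} Rescale each pulse to $\tp=2N$. By the Hardy--Littlewood maximal inequality, the middle half of the pulse contains an instant such that the area within distance $r$ of it is at most $8\ell r$, for all $r>0$. Take this instant as the origin. The pulse then occupies an interval which contains $[-N/2,N/2]$ and lies in $[-2N,2N]$. By Helly's theorem, the paths $D$ converge pointwise along a subsequence to a path on $\mathbb R$ of locally bounded variation. We change the limit on a countable set to make it right continuous.

\emph{Conditions at finite $N$.} Inserting indices $0$ into \eqref{I} produces powers of the differences of consecutive times, and of the distance of the earliest time from the start. These span all polynomials $p$. Hence
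\begin{equation}\label{poly}
\int p(t_1,\dots,t_l)\,m_{\mu_1}(t_1)\cdots m_{\mu_l}(t_l)\,\dd^lt
\end{equation}
over the region $t_1>\dots>t_l$ is scalar whenever $l+\deg p\le N$.

This remains true if some of the constraints $t_i>t_{i+1}$ are dropped, because for a monomial $p$ the integral then factorizes into ordered ones. By taking differences, we may also reverse any of the constraints. So \eqref{poly} is scalar for every prescribed choice of the signs of $u_i=t_{i+1}-t_i$.

\emph{Conditions in the limit.} Fix $l$ and $z_1,\dots,z_{l-1}>0$, and put $\varphi(t)=[50\sin(t/50)/t]^2$. We choose $p$ to approximate $\varphi(t_1)\prod_ie^{-z_i|u_i|}$.

The derivatives of $\varphi$ obey $|\varphi^{(n)}|\le25^{-n}$. Its Taylor polynomial of degree $\lceil N/2\rceil-1$ therefore has an error of at most $(4e/25)^{N/2}$ on $[-2N,2N]$. By Bernstein's estimate for Chebyshev series, $e^{-zu}$ is approximated on $[0,2N]$ by a polynomial of degree $\lfloor N/4l\rfloor$ with an error
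\begin{equation}
O\big(\exp\{N[z(\cosh\beta-1)-\beta/4l]\}\big)
\end{equation}
for any fixed $\beta>0$. For small $\beta$ this decays exponentially in $N$.

The product of these polynomials is admissible in \eqref{poly} for large $N$, and the volume of integration is at most $(2N)^l$. By dominated convergence, the limiting path makes \eqref{poly} scalar with the weight $\varphi(t_1)\prod_ie^{-z_i|u_i|}$, on each orthant of the $u_i$.

The integral over $t_1$ is a bounded continuous function of the $u_i$. By uniqueness of the Laplace transform it is scalar for all real $u_i$. Taking $\mu_1=0$, we find that
\begin{equation}\label{alg}
\int_{\mathbb R}\varphi(t)F(t)\,\dd t\quad\text{is scalar}
\end{equation}
for every $F$ in the algebra $\mathcal B$ of matrix functions generated by the translates of the $m_\mu$.

\emph{Scalar test functions.} With $F$, the algebra contains $\frac14\sum_\mu m_\mu Fm_\mu=\frac12\tr F$. In particular it contains the scalar functions
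\begin{equation}\label{incr}
\tfrac12\tr[m_i(t+u)m_j(t)]=\big(D(t+u)D(t)^T\big)_{ij}.
\end{equation}
If $\kappa$ is a polynomial in these functions, then $\kappa m_i$ lies in $\mathcal B$ and is traceless. Hence \eqref{alg} gives
\begin{equation}\label{zero}
\int_{\mathbb R}\varphi(t)\kappa(t)D(t)\,\dd t=0 .
\end{equation}
By the monotone class theorem, Eq.~\eqref{zero} extends to all bounded $\kappa$ which are measurable with respect to the $\sigma$-algebra $\mathcal F$ generated by the functions \eqref{incr} with rational $u$.

\emph{A common axis.} Let $\Gamma$ be the set of those $T$ for which there is an $R_T\in SO(3)$ with $D(t+T)=D(t)R_T$ for all $t$. Then $\Gamma$ is a subgroup of $\mathbb R$, and $T\mapsto R_T$ is a homomorphism.

The subgroup is closed. Indeed, if $T_n\to T$ with $T_n\in\Gamma$, then $R_{T_n}$ converges along a subsequence. The defining identity passes to the limit whenever $D$ is continuous at $t+T$, and by right continuity it then holds for all $t$.

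Thus $\Gamma$ is trivial, cyclic, or all of $\mathbb R$. In the last case $R_T=D(0)^TD(T)$ is a measurable homomorphism, hence a one-parameter group of rotations. In every case the $R_T$ have a common fixed unit vector $\hat b$.

If the functions generating $\mathcal F$ all take the same values at $t$ and $t'$, right continuity implies $t'-t\in\Gamma$. Consequently $D(t')\hat b=D(t)\hat b$. Blackwell's theorem \cite{blackwell} states that a Borel function on $\mathbb R$ which is constant on the common level sets of countably many Borel functions is measurable with respect to the $\sigma$-algebra they generate. So $\kappa_i=(D\hat b)_i$ is admissible in \eqref{zero}, and
\begin{equation}
0=\sum_i\int_{\mathbb R}\varphi\,\kappa_i\,(D\hat b)_i\,\dd t=\int_{\mathbb R}\varphi\,\dd t>0 .
\end{equation}
This contradiction proves \eqref{super}.

\end{document}
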